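\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\title{The scalar product of the XXZ spin chain from one extra site.
A short proof of the Schur function formula at $\Delta=-1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Garbali's determinant, symmetric in the Bethe roots, for the
scalar product $S_n$ of the twisted XXZ spin-$1/2$ chain. We attach to the chain one site
with a triangular $L$-operator, which changes neither the Bethe equations nor the
eigenvalue. The eigenvalue equation of the longer chain then gives the expansion of the
determinant along its last row, with the correct normalization. The proof starts from the
RTT relation, uses neither the Slavnov nor the Izergin determinant, and holds at roots of
unity. For the ground state at $\Delta=-1/2$ it gives the product of two Schur functions.
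The Slavnov determinant follows as a corollary.
\end{abstract}

\section{Introduction}
Form factors of the finite XXZ spin-$1/2$ chain reduce to the scalar product $S_n$ of an
$n$-particle Bethe state with an off-shell state \cite{KBI,KMT}. Slavnov \cite{S} expressed
this product as a determinant with one row for each Bethe root. Garbali \cite{G} found
another determinant, whose entries involve the Bethe roots only through the eigenvalue
$\tau$ of the transfer matrix. This is useful at $\Delta=-1/2$, where the ground state of
the twisted chain is related to alternating sign matrices \cite{BGN,RS} and its eigenvalue
is explicit \cite{DFZJ}. He deduced that the ground state scalar product is, up to an
elementary factor, a product of two Schur functions. These two formulae are the main result
of \cite{G}, and our purpose is to prove them directly.

The derivation in \cite{G} takes the Slavnov determinant as given and symmetrizes it by row
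operations. That determinant has several proofs besides the original one. Kitanine, Maillet
and Terras \cite{KMT} and Wheeler \cite{W} reach it through a sequence of intermediate
scalar products which begins with the domain wall partition function, evaluated by Izergin
\cite{I}. The simplest proof known to us is due to Belliard and Slavnov \cite{BS}. They show
that the scalar products solve a homogeneous linear system. One then has to transform the
system, establish its rank, and find the factor that it leaves undetermined, which for the
spin chain they do by comparison with the Izergin determinant. We will replace the
homogeneous system by a recursion with a trivial initial value. The rank, the unknown factor
and the symmetrization then all drop out of the argument.

The proof goes as follows. Adding one site to the chain, we obtain vectors
$\psi_0,\dots,\psi_n$ such that $\psi_n$ is the Bethe state, $\psi_0$ is a known multiple of
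the reference state, and
\begin{align*}
\mu^{1/2}C(\mu)\psi_m=
\big(\tau(\mu)-q^{n-m+1}A(\mu)-\kappa q^{m-n-1}D(\mu)\big)\psi_{m-1}.
\end{align*}
Here $A,C,D$ are entries of the monodromy matrix, $\kappa$ is the twist and
$\Delta=(q+q^{-1})/2$. This relation removes the $C$-operators from the scalar product one
at a time. If we average over the choice of the operator to be removed, with the weights of
Lagrange interpolation, then $A$ and $D$ act as scalars. The average is the expansion of
the required determinant along a row.

Several ingredients come from earlier work. Combining the eigenvalue equation with the
off-shell action of $A$ and $D$, and simplifying the result by interpolation, is the idea of
\cite{BS}. The $L$-operator of the extra site is a form of the triangular matrix of
generators of $U_q(sl_2)$ \cite{FRT}. Its rational analogue is a constant non-diagonal
twist. Such twists are used in the modified Bethe ansatz \cite{BSV}, and they lead in
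\cite{BPS} to relations between partition functions with $m+1$ and $m$ rows. What we add is
the use of the extra site to produce the vectors $\psi_m$, and the resulting induction.

In the second section we fix the notation and recall the algebraic Bethe ansatz. The
symmetric determinant is proved in the third section and evaluated for the ground state at
$q^3=1$ in the fourth. We close with a brief discussion. The appendix, which the proof does
not use, recovers the Slavnov determinant.

\section{The twisted inhomogeneous XXZ spin-\texorpdfstring{$\frac12$}{1/2} chain}
The material of this section is standard \cite{Faddeev,KBI}, and the weights are those of
\cite{G}. Let $q\neq0$, and fix a square root of each spectral parameter. The six vertex
$R$-matrix is
\begin{align}\label{R}
R(\mu,t)=\begin{pmatrix}
a(\mu,t)&0&0&0\\ 0&1&c(\mu,t)&0\\ 0&c(\mu,t)&1&0\\ 0&0&0&a(\mu,t)
\end{pmatrix},
\end{align}
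where
\begin{align}\label{weights}
a(\mu,t)=\frac{q\mu-q^{-1}t}{\mu-t},\qquad
c(\mu,t)=\frac{(q-q^{-1})\mu^{1/2}t^{1/2}}{\mu-t}.
\end{align}
The chain with inhomogeneities $z_1,\dots,z_N$ has the monodromy matrix
\begin{align}
T(\mu)=R_{0,N}(\mu,z_N)\cdots R_{0,1}(\mu,z_1)=
\begin{pmatrix}A(\mu)&B(\mu)\\ C(\mu)&D(\mu)\end{pmatrix},
\end{align}
with entries acting on $\mathcal H=(\mathbb C^2)^{\otimes N}$, and the twisted transfer
matrix $A(\mu)+\kappa D(\mu)$. The monodromy matrix satisfies
\begin{align}\label{RTT}
R_{1,2}(\mu,t)T_1(\mu)T_2(t)=T_2(t)T_1(\mu)R_{1,2}(\mu,t).
\end{align}
Put $a(\mu)=\prod_{i=1}^Na(\mu,z_i)$. The state $|0\rangle$ with all spins up and its dual,
normalized by $\langle0|0\rangle=1$, obey
\begin{align}
&A(\mu)|0\rangle=a(\mu)|0\rangle,\qquad D(\mu)|0\rangle=|0\rangle,\qquad
C(\mu)|0\rangle=0,\label{vac}\\
&\langle0|A(\mu)=a(\mu)\langle0|,\qquad \langle0|D(\mu)=\langle0|.\label{dvac}
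\end{align}

Write $\mathcal C(\mu)=\mu^{1/2}C(\mu)$. By (\ref{RTT}) these operators commute with each
other, and
\begin{align}\label{two}
\mathcal C(t)A(\mu)=\frac{q^{-1}\mu-qt}{\mu-t}\,A(\mu)\mathcal C(t)
+\frac{q^{-1}t-qt}{t-\mu}\,A(t)\mathcal C(\mu).
\end{align}
For distinct $\mu_1,\dots,\mu_m$ let $\mathcal C_j=\prod_{k\neq j}\mathcal C(\mu_k)$.
Iterating (\ref{two}) gives the usual formula
\begin{align}\label{many}
\mathcal C_j\,A(\mu_j)=\sum_{l=1}^m
\frac{\prod_{k\neq j}(q^{-1}\mu_l-q\mu_k)}{\prod_{k\neq l}(\mu_l-\mu_k)}\,
A(\mu_l)\,\mathcal C_l .
\end{align}
Indeed, to pass from $m$ to $m+1$, multiply on the left by $\mathcal C(t)$ with
$t=\mu_{m+1}$. The first term of (\ref{two}) supplies the new factor in the coefficient of
$A(\mu_l)$. The second terms add up to the partial fraction expansion of
$\prod_{k\neq j}(q^{-1}t-q\mu_k)/\prod_k(t-\mu_k)$, with $k\leq m$, multiplied by
$q^{-1}t-qt$. This is the required coefficient of $A(t)$.

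By (\ref{RTT}), the relation (\ref{two}) remains true if $A$ is replaced by $D$ and $q$ by
$q^{-1}$. The $B$-operators commute as well, and both relations remain true if $C$ is
replaced by $B$ and all products are reversed. Hence (\ref{many}) has the same variants.
Let us use the $B$ versions to act with $A(\mu)+\kappa D(\mu)$ on
$\prod_{i=1}^nB(\zeta_i)|0\rangle$. The terms containing $B(\mu)$ cancel when
\begin{align}\label{Bethe}
a(\zeta_l)\prod_{k\neq l}a(\zeta_k,\zeta_l)=\kappa\prod_{k\neq l}a(\zeta_l,\zeta_k),
\qquad l=1,\dots,n.
\end{align}
From now on $\zeta_1,\dots,\zeta_n$ are Bethe roots, that is, distinct nonzero numbers,
different from the $z_i$, which solve (\ref{Bethe}). We have obtained
\begin{align}\label{eigen}
\big(A(\mu)+\kappa D(\mu)\big)\prod_{i=1}^nB(\zeta_i)|0\rangle
=\tau(\mu)\prod_{i=1}^nB(\zeta_i)|0\rangle,
\end{align}
with
\begin{align}\label{tau}
\tau(\mu)=a(\mu)\prod_{i=1}^na(\zeta_i,\mu)+\kappa\prod_{i=1}^na(\mu,\zeta_i).
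\end{align}
Note that (\ref{eigen}) holds for \emph{any} solution of (\ref{RTT}) and any vector
satisfying (\ref{vac}), since nothing else was used.

The scalar product to be computed is
\begin{align}\label{S}
S_n=\langle0|\prod_{i=1}^nC(\mu_i)\prod_{i=1}^nB(\zeta_i)|0\rangle,
\end{align}
where $\mu_1,\dots,\mu_n$ are free. We take them generic, as the resulting formulae extend
to the other values by continuity.

\section{Symmetric determinant for the scalar products}
We begin by adding a site to the chain. Let $\mathcal H[y]$ be the space of polynomials in a
variable $y$ with coefficients in $\mathcal H$, and let $X$ act on it by
$(X\phi)(y)=\phi(qy)$, so that $Xy=qyX$. The $L$-operator of the new site is
\begin{align}\label{L}
L(\mu)=\begin{pmatrix}X&\mu^{1/2}y\\ 0&X^{-1}\end{pmatrix}.
\end{align}
It satisfies (\ref{RTT}). To see this, write
\begin{align*}
L_1(\mu)L_2(t)=\begin{pmatrix}
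X^2&t^{1/2}Xy&\mu^{1/2}yX&\mu^{1/2}t^{1/2}y^2\\
0&1&0&\mu^{1/2}yX^{-1}\\
0&0&1&t^{1/2}X^{-1}y\\
0&0&0&X^{-2}
\end{pmatrix}.
\end{align*}
The matrix $L_2(t)L_1(\mu)$ is the same with the factors in each entry reversed. Only the
four entries of (\ref{RTT}) that are linear in $y$ need checking, and each of them reduces
to one of
\begin{align*}
a(\mu,t)\mu^{1/2}-c(\mu,t)t^{1/2}=q\mu^{1/2},\qquad
a(\mu,t)t^{1/2}-c(\mu,t)\mu^{1/2}=q^{-1}t^{1/2}.
\end{align*}
Both are immediate from (\ref{weights}).

The entries of $L$ commute with those of $T$. Therefore the monodromy matrix of the longer
chain,
\begin{align}\label{LT}
L(\mu)T(\mu)=\begin{pmatrix}
XA(\mu)+y\,\mathcal C(\mu)&XB(\mu)+y\mu^{1/2}D(\mu)\\
X^{-1}C(\mu)&X^{-1}D(\mu)
\end{pmatrix},
\end{align}
also satisfies (\ref{RTT}). Its entries act on the constant polynomial $|0\rangle$ as in
(\ref{vac}), with the same function $a(\mu)$. So (\ref{eigen}) applies to the longer chain
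with the same Bethe roots and the same eigenvalue. In other words, the vector
\begin{align}\label{Psi}
\Psi=\prod_{i=1}^n\big(XB(\zeta_i)+y\zeta_i^{1/2}D(\zeta_i)\big)|0\rangle
=\sum_{m=0}^ny^{n-m}\psi_m,\qquad \psi_m\in\mathcal H,
\end{align}
satisfies
\begin{align}\label{eigen2}
\big(XA(\mu)+y\,\mathcal C(\mu)+\kappa X^{-1}D(\mu)\big)\Psi=\tau(\mu)\Psi.
\end{align}
The constant and the leading coefficients of (\ref{Psi}) are
\begin{align}\label{ends}
\psi_n=\prod_{i=1}^nB(\zeta_i)|0\rangle,\qquad
\psi_0=\prod_{i=1}^n\zeta_i^{1/2}\,|0\rangle,
\end{align}
and for $1\leq m\leq n$ the coefficient of $y^{n-m+1}$ in (\ref{eigen2}) reads
\begin{align}\label{lower}
\mathcal C(\mu)\psi_m=
\big(\tau(\mu)-q^{n-m+1}A(\mu)-\kappa q^{m-n-1}D(\mu)\big)\psi_{m-1}.
\end{align}

Next we choose the weights for the average. Lagrange interpolation of $x^{m-1}$ at the
points $\mu_1,\dots,\mu_m$ gives
\begin{align}\label{Lagrange}
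\sum_{j=1}^mw_j\prod_{k\neq j}(x-\mu_k)=x^{m-1},\qquad
w_j=\frac{\mu_j^{m-1}}{\prod_{k\neq j}(\mu_j-\mu_k)}.
\end{align}
In particular $\sum_jw_j=1$. Multiply (\ref{many}) by $w_j$ and sum over $j$. By
(\ref{Lagrange}) at $x=q^{-2}\mu_l$, the numerators add up to $q^{1-m}\mu_l^{m-1}$. The same
holds for $D$ with $q$ inverted, so (\ref{dvac}) gives
\begin{align}\label{average}
&\sum_{j=1}^mw_j\langle0|\mathcal C_jA(\mu_j)
=q^{1-m}\sum_{j=1}^mw_j\,a(\mu_j)\langle0|\mathcal C_j,\nonumber\\
&\sum_{j=1}^mw_j\langle0|\mathcal C_jD(\mu_j)
=q^{m-1}\sum_{j=1}^mw_j\langle0|\mathcal C_j.
\end{align}

Now define
\begin{align}
&Z_m(\mu_1,\dots,\mu_m)=\langle0|\mathcal C(\mu_1)\cdots\mathcal C(\mu_m)\psi_m,\\
&P_m(\mu)=\mu^{m-1}\big(\tau(\mu)-q^{n+2-2m}a(\mu)-\kappa q^{2m-2-n}\big).\label{P}
\end{align}
Since the $\mathcal C$-operators commute and $\sum_jw_j=1$, we may write
$Z_m=\sum_jw_j\langle0|\mathcal C_j\,\mathcal C(\mu_j)\psi_m$. Using first (\ref{lower})
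and then (\ref{average}), we get
\begin{align}\label{rec}
Z_m(\mu_1,\dots,\mu_m)=\sum_{j=1}^m\frac{P_m(\mu_j)}{\prod_{k\neq j}(\mu_j-\mu_k)}\,
Z_{m-1}(\mu_1,\dots,\hat\mu_j,\dots,\mu_m),
\end{align}
where the hat marks an omitted variable. For $W_m=Z_m\prod_{i<k\leq m}(\mu_k-\mu_i)$ this
becomes
\begin{align*}
W_m(\mu_1,\dots,\mu_m)=\sum_{j=1}^m(-1)^{m-j}P_m(\mu_j)\,
W_{m-1}(\mu_1,\dots,\hat\mu_j,\dots,\mu_m),
\end{align*}
which is the expansion of a determinant along its last row. By induction,
$W_m=Z_0\det_{1\leq i,k\leq m}P_i(\mu_k)$. According to (\ref{ends}),
$Z_0=\prod_i\zeta_i^{1/2}$ and $Z_n=S_n\prod_i\mu_i^{1/2}$. We have thus proved that
\emph{for all $N$, $n$, $q$, $\kappa$, all inhomogeneities and every set of Bethe roots,}
\begin{align}\label{main}
\boxed{\;S_n=\prod_{i=1}^n\frac{\zeta_i^{1/2}}{\mu_i^{1/2}}\;
\frac{\det_{1\leq i,k\leq n}P_i(\mu_k)}{\prod_{i<k}(\mu_k-\mu_i)}.\;}
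\end{align}
The entries (\ref{P}) depend on the Bethe roots only through $\tau$, and so are symmetric
in them.

To compare with \cite{G}, put $F(x)=\prod_{i=1}^N(x-q^2z_i)$. Then
$a(\mu)=q^{-N}F(q^4\mu)/F(q^2\mu)$, and (\ref{main}) says that
$S_n=(-1)^nq^{-n^2}\tilde S_n\prod_i\mu_i^{1/2}\zeta_i^{1/2}$, where
\begin{align}\label{mainF}
\tilde S_n=\frac{\displaystyle\det_{1\leq i,k\leq n}\mu_k^{i-2}
\Big(q^{2n-N}q^{2-2i}\frac{F(q^4\mu_k)}{F(q^2\mu_k)}+q^{2i-2}\kappa-q^n\tau(\mu_k)\Big)}
{\prod_{i<k}(\mu_k-\mu_i)}.
\end{align}
This is the final formula of Section 3 of \cite{G}. The factor $q^{2n-N}$ is not printed
there. It equals $1$ for the ground state, but the weights (\ref{weights}) require it for
general $N$.

\section{Ground state scalar product at \texorpdfstring{$q^3=1$}{q3=1}}
Let $q=e^{\pm2\pi\mathrm i/3}$, $\kappa=q^2$ and $N=2n$, and put
$f(x)=\prod_{i=1}^{2n}(x-z_i)=q^{-4n}F(q^2x)$. As in \cite{G}, the ground state is the Bethe
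state with the eigenvalue \cite{DFZJ}
\begin{align}\label{ground}
\tau(\mu)=-q^{2n+1}\frac{F(\mu)}{F(q^2\mu)}=-q^{1-n}\frac{f(q\mu)}{f(\mu)}.
\end{align}
We need no other property of this state. Substituting (\ref{ground}) and
$a(\mu)=q^{-2n}f(q^2\mu)/f(\mu)$ into (\ref{P}), and using $q^3=1$, we find
\begin{align}
P_i(\mu)&=-\frac{q^{-n}\mu^{i-1}}{f(\mu)}
\big(q^{2i}f(\mu)+qf(q\mu)+q^{2-2i}f(q^2\mu)\big)\nonumber\\
&=-\frac{q^{2i-n}\mu}{f(\mu)}\sum_{r=0}^2(q^r\mu)^{i-2}f(q^r\mu).
\end{align}
The sum over $r$ triples the terms of $\mu^{i-2}f(\mu)$ whose exponent is divisible by $3$
and removes the others. We have $\mu^{i-2}f(\mu)=\sum_s(-1)^se_s\,\mu^{2n+i-2-s}$, where
$e_s$ is the elementary symmetric polynomial of $z_1,\dots,z_{2n}$, equal to zero unless
$0\leq s\leq2n$. For $1\leq i\leq n$ the exponents lie between $-1$ and $3n-2$, so only
$0,3,\dots,3n-3$ survive:
\begin{align}
P_i(\mu)=\frac{3q^{2i-n}\mu}{f(\mu)}\sum_{l=1}^n(-1)^{i+l}e_{2n+1+i-3l}\;\mu^{3l-3}.
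\end{align}
At $\mu=\mu_k$ the sum is an entry of a product of two $n\times n$ matrices. The signs
$(-1)^{i+l}$ do not affect the determinant, and $\prod_iq^{2i-n}=q^n$, hence
\begin{align}\label{factor}
\det P_i(\mu_k)=3^nq^n\prod_{k=1}^n\frac{\mu_k}{f(\mu_k)}\;
\det\big(e_{2n+1+i-3l}\big)\,\det\big(\mu_k^{3l-3}\big).
\end{align}

Recall the two formulae for a Schur function \cite[Section I.3]{M},
\begin{align*}
s_\lambda=\det\big(e_{\lambda'_l-l+i}\big),\qquad
s_\lambda(\mu_1,\dots,\mu_n)=
\frac{\det\big(\mu_k^{\lambda_l+n-l}\big)}{\det\big(\mu_k^{n-l}\big)},
\end{align*}
where $\lambda'$ is the conjugate partition. The first, with $\lambda'_l=2n+1-2l$, shows
that the determinant of the $e$'s in (\ref{factor}) is
$s_{\tilde Y_n}(z_1,\dots,z_{2n})$ for $\tilde Y_n=(n,n-1,n-1,\dots,1,1,0)$. The second,
for $Y_n=(2n-2,\dots,2,0)$, gives
\begin{align}
\frac{\det\big(\mu_k^{3l-3}\big)}{\prod_{i<k}(\mu_k-\mu_i)}
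=s_{Y_n}(\mu_1,\dots,\mu_n)=\prod_{i<k}(\mu_i^2+\mu_i\mu_k+\mu_k^2).
\end{align}
Inserting (\ref{factor}) into (\ref{main}), we conclude that \emph{the ground state scalar
product is}
\begin{align}\label{schur}
\boxed{\;S_n=3^nq^n\prod_{i=1}^n\frac{\mu_i^{1/2}\zeta_i^{1/2}}{q^{-4n}F(q^2\mu_i)}\;
s_{Y_n}(\mu_1,\dots,\mu_n)\,s_{\tilde Y_n}(z_1,\dots,z_{2n}).\;}
\end{align}
This is the formula of Section 4 of \cite{G}, including the constant.

\section{Discussion}
We derived the symmetric determinant (\ref{main}) from the eigenvalue equation of a chain
with one more site and from the interpolation of a monomial. The argument also explains the
form of the determinant. Its leading $m\times m$ minor is, up to explicit factors, the
overlap of $\psi_m$ with an off-shell state. The power $q^{n+2-2m}$ in its $m$-th row is the
product of $q^{n-m+1}$, which comes from the extra site, and $q^{1-m}$, which comes from
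moving $A$ past $m-1$ operators $\mathcal C$.

The only denominators in the recursion are differences of the free parameters. For this
reason we needed no assumption on the rank of a matrix or on the simplicity of the spectrum,
and no limit to reach $q^3=1$ or the homogeneous chain. The explicit form of $a(\mu)$ was
not used in proving (\ref{main}) either, so that formula holds for any solution of
(\ref{RTT}) with reference states (\ref{vac}), (\ref{dvac}). The applications to the norm
and to $\langle\sigma^z\rangle$ in \cite{G} take (\ref{mainF}) and (\ref{schur}) as their
starting point, and we have not reconsidered them.

\section*{Appendix: The Slavnov determinant}
Here we show that (\ref{main}) and the Slavnov determinant differ by a change of basis. For
a polynomial $p$ put
\begin{align}
(\mathcal Dp)(\mu)=\tau(\mu)p(\mu)-q^na(\mu)p(q^{-2}\mu)-\kappa q^{-n}p(q^2\mu).
\end{align}
Then $P_i=\mathcal D\mu^{i-1}$, and (\ref{main}) is the case $p_i=\mu^{i-1}$ of
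\begin{align}\label{basis}
S_n=\prod_{i=1}^n\frac{\zeta_i^{1/2}}{\mu_i^{1/2}}\;
\frac{\det\,(\mathcal Dp_i)(\mu_k)}{\det p_i(\mu_k)}.
\end{align}
Since $\mathcal D$ is linear, the ratio is the same for every basis $p_1,\dots,p_n$ of the
polynomials of degree less than $n$. Ratios of this kind were used for the domain wall
partition function in \cite{MPT}.

Let $Q(\mu)=\prod_i(\mu-\zeta_i)$. The definition (\ref{tau}) of $\tau$ is the $T$-$Q$
relation $\mathcal DQ=0$, which is an identity in $\zeta_1,\dots,\zeta_n$. Its derivative
with respect to $\zeta_i$ reads $\mathcal Dp_i=Q\,\partial\tau/\partial\zeta_i$, where
$p_i=Q/(\mu-\zeta_i)$. With this basis (\ref{basis}) becomes
\begin{align}
S_n=\prod_{i=1}^n\frac{\zeta_i^{1/2}}{\mu_i^{1/2}}\;
\frac{\det\big(\partial\tau(\mu_k)/\partial\zeta_i\big)}
{\det\big(1/(\mu_k-\zeta_i)\big)},
\end{align}
which is Slavnov's formula \cite{S} in the Jacobian form of \cite{KMT}.

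\end{document}
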